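# A maximum-principle proof of well-posedness for backward SPDEs with unbounded random coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong, Xu, Xu and Yang recently proved well-posedness for a degenerate linear backward SPDE whose random coefficients grow linearly in space and in a square-integrable control. Their proof uses stochastic flows, changes of measure and the differentiation of parameterized BSDEs. We give a short analytic proof. One maximum principle, applied to the solution, gives uniqueness. Applied to the sum of the squared derivatives of the solution, it gives the bound needed for existence. The argument also sharpens the regularity and growth estimates.

## 1. Introduction

### 1.1 The theorem

Let $Y$ be an $m$-dimensional Brownian motion on a complete probability space. Let $(\mathcal F_t)_{t\le T}$ be its augmented natural filtration, $\mathcal P$ the predictable $\sigma$-field, and $\mathcal B$ the Borel $\sigma$-field of $\mathbb R^d$. We study
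$$
df_t=-(L_tf_t+h_t\cdot g_t)\,dt+g_t\cdot dY_t,\qquad
L_t=b_t\cdot\nabla+\tfrac12\sum_{i,j}a_t^{ij}D_{ij},\qquad a=\sigma\sigma^\top. \tag{1}
$$
The coefficients $b,\sigma,h$ are random fields on $\mathbb R^d$ with values in $\mathbb R^d$, $\mathbb R^{d\times r}$, $\mathbb R^m$. The unknown $f$ is scalar and $g$ is $\mathbb R^m$-valued. No ellipticity is assumed.

We write $L^*$ for the formal adjoint of $L$, $\langle v,\varphi\rangle=\int v\varphi\,dx$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $B_R=\{|x|<R\}$. Let $n_*=\lfloor d/2\rfloor+3$, the least integer greater than $d/2+2$. For scalar $v$ and scalar or vector $z$, put
$$
|z|_n^2=\sum_{|\alpha|\le n}|D^\alpha z|^2,\qquad
[v,z]_n=\sum_{|\alpha|\le n}D^\alpha v\,D^\alpha z,\qquad
\|z\|_{n,\ell}^2=\int|z|_n^2\,\langle x\rangle^{-2\ell}dx .
$$
The first two expressions are functions of $x$. The third defines the Hilbert space $H^n_\ell$.

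The setting of [1] is as follows.

- $u$ is a predictable process in a Borel set $U\subset\mathbb R^p$, and $\theta\le T$ is a stopping time with $\int_0^\theta|u_t|^2dt\le k$ for a constant $k$. This holds for the stopping times $\theta\le\tau_k$ of [1].
- Each coefficient has the form $c(x,u_t)$. Here $c$ is Borel, $|c(x,v)|\le K(1+|x|+|v|)$, and the $x$-derivatives of $c$ of orders $1,\dots,n_*+1$ exist and are uniformly bounded.
- The terminal value $\gamma$ is $\mathcal F_\theta\otimes\mathcal B$-measurable and $C^{n_*+1}$ in $x$, and $|\gamma|_{n_*+1}$ is bounded by a constant.

A *weighted Sobolev solution* is a jointly measurable pair $(f,g)$ with the following properties. The field $f$ is essentially bounded, $f_{t\wedge\theta}$ is $\mathcal F_t\otimes\mathcal B$-measurable, and $g\mathbf 1_{[0,\theta]}$ is $\mathcal P\otimes\mathcal B$-measurable. For some $\ell>0$,
$$
\mathbb E\Big[\operatorname*{ess\,sup}_{t\le\theta}\|f_t\|_{n_*,\ell}^2+\int_0^\theta\|g_t\|_{n_*,\ell}^2\,dt\Big]<\infty . \tag{2}
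$$
For each $t$ and each $\varphi\in C_c^\infty(\mathbb R^d)$, almost surely,
$$
\langle f_{t\wedge\theta},\varphi\rangle=\langle\gamma,\varphi\rangle+\int_{t\wedge\theta}^\theta\big(\langle f_s,L_s^*\varphi\rangle+\langle h_s\cdot g_s,\varphi\rangle\big)ds-\int_{t\wedge\theta}^\theta\langle g_s,\varphi\rangle\cdot dY_s. \tag{3}
$$

**Theorem A** (Xiong, Xu, Xu and Yang [1, Theorem 2.4]). *There is a unique weighted Sobolev solution. It satisfies (2) with $\ell=d/2+2$, and $f$ has a jointly measurable version that is almost surely continuous in $(t,x)$. For $\lambda\ge d/2+2$ and $|\alpha|\le2$,*
$$
\mathbb E\Big[\operatorname*{ess\,sup}_{t\le\theta}\sup_x\frac{|D^\alpha f_t(x)|^2}{\langle x\rangle^{2\lambda}}+\int_0^\theta\sup_x\frac{|D^\alpha g_t(x)|^2}{\langle x\rangle^{2\lambda}}\,dt\Big]<\infty. \tag{4}
$$

### 1.2 Previous work

Degenerate backward SPDEs with bounded coefficients were solved by Zhou [3], Ma and Yong [4], Tang [5], and Du, Tang and Zhang [6]. Crisan and Pardoux [7] used such equations to prove uniqueness for the filtering equations. The corresponding application with unbounded coefficients is in [2].

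To my knowledge, the only previous proof of Theorem A is the one in [1], which follows the flow method of [5]. It has five main stages:

1. moment estimates for a stochastic flow of diffeomorphisms and its inverse;
2. an entropy argument justifying a family of Girsanov transformations;
3. $n_*$-fold differentiation of a parameterized BSDE, under measures that depend on the parameter;
4. an Itô–Wentzell formula for Sobolev fields;
5. filtration shrinkage, to remove an auxiliary Brownian motion.

### 1.3 What is new

The proof below uses none of these five stages, and it quotes no theorem on backward SPDEs. It gives a stronger result, which we state on the fixed interval $[0,T]$. Let $n\ge n_*$.

**Hypothesis $(\mathrm H_n)$.** The fields $b,\sigma,h$ are $\mathcal P\otimes\mathcal B$-measurable, $\gamma$ is $\mathcal F_T\otimes\mathcal B$-measurable, and all four are continuous in $x$. There are constants $K,M,\Lambda$ and a predictable process $\kappa\ge1$ with $\int_0^T\kappa_t\,dt\le\Lambda$ such that, for $c=b,\sigma,h$,
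$$
|c_t(x)|\le K(\sqrt{\kappa_t}+|x|),\qquad |D^\alpha c_t|\le K\quad(1\le|\alpha|\le n),\qquad |\gamma|_n\le M .
$$
These derivatives may be weak. Since $n\ge3$, the data are $C^2$ in $x$.

A *solution of class $n$* is a pair of $H^n_\ell$-valued processes, for some $\ell\ge0$, such that:

- $f$ is measurable and adapted, and $g$ is predictable;
- (2) holds with $\theta=T$ and with $n$ in place of $n_*$;
- for each $\varphi$, (3) holds with $\theta=T$ for almost every $(\omega,t)$.

We call the solution *bounded* if $f$ is essentially bounded.

**Theorem B.** *Under $(\mathrm H_n)$ there is a bounded solution of class $n$, and it is unique among bounded solutions of class $n_*$. The field $f$ has an adapted, jointly continuous version, and*
$$
|f|_n\le C_1M\ \text{ a.e.},\qquad
\mathbb E\int_0^T\|g_t\|_{n,\ell}^2\,dt\le C_2M^2\quad\text{for every }\ell>d/2+1. \tag{5}
$$
*The constant $C_1$ depends only on $n,K,T$ and the dimensions. The constant $C_2$ depends also on $\Lambda$ and $\ell$.*

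Section 6 deduces Theorem A, with three improvements:

- both $f$ and $g$ have $n_*+1$ derivatives rather than $n_*$;
- the derivatives of $f$ are bounded by a deterministic constant, with no weight and independently of $k$;
- the weight exponent $d/2+2$ can be replaced by any number greater than $d/2+1$.

### 1.4 Sources of the ideas, and tools

Applying a maximum principle to $|f|_n^2$ is Bernstein's method. Oleinik used it for degenerate parabolic equations; see [8, Chapter 3], and see [9] for unbounded deterministic coefficients. Lyapunov barriers are classical in that setting. Du, Tang and Zhang [6], building on work of Krylov and Rozovskii, apply Itô's formula to functions of $|f|_n^2$ for backward SPDEs with bounded coefficients. Comparison and maximum principles for backward SPDEs appear in [4, 10]. The contribution here is to combine these ideas so that the growth of the coefficients does not enter the bound on $f$.

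Besides Itô calculus in Hilbert spaces [11, Chapter 4], we use three standard facts.

**(S) Sobolev embedding.** If $z\in H^n_\ell$ and $|\alpha|<n-d/2$, then $D^\alpha z$ is continuous and $|D^\alpha z(x)|\le C\langle x\rangle^{\ell}\|z\|_{n,\ell}$. This is the usual embedding on the unit ball about $x$, where the weight is comparable to its value at $x$.

**(BS) Banach–Saks.** A bounded sequence in a Hilbert space has a subsequence whose arithmetic means converge in norm.

**(E) BSDEs with a bounded linear generator** [12, 13]. Let $H$ be a separable Hilbert space and $\xi\in L^2(\mathcal F_T;H)$. Let $\Phi_t:H\times H^m\to H$ be strongly predictable linear maps whose norms are bounded by a constant. Then the equation $dy=-\Phi_t(y,z)\,dt+z\cdot dY$, $y_T=\xi$, has a predictable solution with $y$ continuous and $\mathbb E[\sup_t\|y_t\|^2+\int_0^T\|z_t\|^2dt]<\infty$.

## 2. The equation holds pointwise

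Hypothesis $(\mathrm H_n)$ gives constants $C$ and $\eta$, depending only on $n$, $K$ and the dimensions, such that
$$
|a|_n+|b|_n+|h|_n^2\le C\kappa\langle x\rangle^2,\qquad
L\langle x\rangle^2=2b\cdot x+\operatorname{tr}a\le\eta\kappa\langle x\rangle^2 . \tag{6}
$$

**Lemma 1.** *Assume $(\mathrm H_n)$ and let $(f,g)$ be a solution of class $n$. After changing $f$ on a null set of $(\omega,t)$, identity (3) with $\theta=T$ holds for all $t$, and $f_T=\gamma$. For $|\alpha|<n-2-d/2$, and in particular for $\alpha=0$, the field $D^\alpha f$ is then adapted and jointly continuous, and for every $x$*
$$
dD^\alpha f_t(x)=-D^\alpha(L_tf_t+h_t\cdot g_t)(x)\,dt+D^\alpha g_t(x)\cdot dY_t .
$$

*Proof.* Increase $\ell$ so that $\ell>d/2$; then $\gamma\in H^n_\ell$. By (6),
$$
\|Lf+h\cdot g\|_{n-2,\ell+2}\le C\big(\kappa\|f\|_{n,\ell}+\sqrt\kappa\,\|g\|_{n,\ell}\big),
$$
and the right side is integrable in time. Hence
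$$
\tilde f_t=\gamma+\int_t^T(Lf+h\cdot g)\,ds-\int_t^Tg\cdot dY
$$
is a continuous process in $H^{n-2}_{\ell+2}$. Testing against a countable separating family of functions $\varphi$ shows that $\tilde f=f$ for almost every $(\omega,t)$. So $\tilde f_t$ is $\mathcal F_t$-measurable for a dense set of times. By continuity of $\tilde f$ and right-continuity of the filtration, it is adapted.

Replace $f$ by $\tilde f$. By (S), $D^\alpha f$ is jointly continuous, and $z\mapsto D^\alpha z(x)$ is a bounded linear functional on $H^{n-2}_{\ell+2}$. This functional commutes with both integrals. ∎

We use this version of $f$ from now on.

## 3. The maximum principle and uniqueness

**Lemma 2.** *Assume $(\mathrm H_{n_*})$. Let $w$ be an adapted, jointly continuous field, bounded above by a constant. Suppose that $w_t\in C^2$ for almost every $(\omega,t)$, and that $\mathbb E\operatorname*{ess\,sup}_t\|w_t\|_{C^2(B_R)}^2<\infty$ for every $R$. Suppose that, for each $x$, $w(x)$ is an Itô process with*
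$$
dw=-F\,dt+\zeta\cdot dY,\qquad F\le Lw+h\cdot\zeta. \tag{7}
$$
*If $w_T\le0$, then $w\le0$.*

*Proof.* Put
$$
A_t=\int_0^t\kappa_s\,ds,\qquad V_t(x)=e^{-\eta A_t}\langle x\rangle^2 .
$$
The barrier $V$ is adapted and has no martingale part, and $\partial_tV+LV\le0$ by (6). So for $\varepsilon>0$, the field $v=w-\varepsilon V$ also satisfies (7), with the same $\zeta$ and with $F+\varepsilon\partial_tV$ in place of $F$.

Since $V\ge e^{-\eta\Lambda}\langle x\rangle^2$ and $w$ is bounded above, the field
$$
p=(v^+)^3
$$
is bounded and is supported in a *deterministic* ball $B_R$. Also $p_T=0$.

The function $s\mapsto(s^+)^3$ is $C^2$, nondecreasing and convex. Convexity gives $3(v^+)^2Lv\le Lp$. By Itô's formula, $dp=-G\,dt+3(v^+)^2\zeta\cdot dY$ with
$$
G\le3(v^+)^2Lv+3v^+\big(v^+h\cdot\zeta-|\zeta|^2\big)\le Lp+|h|^2p .
$$
Hence, for every constant $\mu\ge0$ and every $x$, the process
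$$
e^{\mu A_t}p_t+\int_0^te^{\mu A_s}\big(Lp+|h|^2p-\mu\kappa p\big)\,ds
$$
is a local submartingale. It is dominated, uniformly in $(t,x)$, by the integrable variable $C(1+\operatorname*{ess\,sup}_s\|w_s\|^2_{C^2(B_R)})$. It is therefore a submartingale, and Fubini's theorem gives
$$
\mathbb E\,e^{\mu A_t}\!\int p_t\,dx\le\mathbb E\int_t^Te^{\mu A_s}\int\big(Lp+|h|^2p-\mu\kappa p\big)\,dx\,ds .
$$
Integration by parts and (6) give
$$
\int(Lp+|h|^2p)\,dx=\int_{B_R}(L^*1+|h|^2)\,p\,dx\le C_R\,\kappa\int p\,dx .
$$
Taking $\mu=C_R$ yields $p=0$, that is, $w\le\varepsilon V$. Let $\varepsilon\downarrow0$. ∎

**Proof of uniqueness in Theorem B.** Let $(f,g)$ be the difference of two bounded solutions of class $n_*$. It is a bounded solution of class $n_*$ with terminal value zero. By Lemma 1 and (S), Lemma 2 applies to $(w,\zeta)=\pm(f,g)$. Thus $f=0$. For every $x$, the quadratic variation $\int_0^T|g_t(x)|^2dt$ of $f(x)$ then vanishes, so $g=0$. ∎

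## 4. The a priori estimate

Call the data *regular* if $b,\sigma,h,\gamma$ are smooth in $x$, vanish outside a fixed ball, and have each derivative, including that of order zero, bounded uniformly in $(\omega,t,x)$. Regular data satisfy $(\mathrm H_N)$ for every $N$, with $\kappa=1$ and suitable constants.

In the next inequality, the undifferentiated coefficients occur only in the two terms that (7) allows.

**Lemma 3.** *Let the coefficients be smooth in $x$, with derivatives of orders $1,\dots,n$ bounded by $K$. For $v\in C^{n+2}(\mathbb R^d)$ and $z\in C^n(\mathbb R^d;\mathbb R^m)$,*
$$
2[v,Lv+h\cdot z]_n\le L\big(|v|_n^2\big)+2h\cdot[v,z]_n+C_0|v|_n^2+\tfrac12|z|_n^2, \tag{8}
$$
*where $C_0\ge0$ depends only on $n$, $K$ and the dimensions.*

*Proof.* Put
$$
S^2=\sum_{|\alpha|\le n}|\sigma^\top\nabla D^\alpha v|^2,\qquad
R_\alpha=D^\alpha(Lv+h\cdot z)-LD^\alpha v-h\cdot D^\alpha z .
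$$
Since $L(\psi^2)=2\psi L\psi+|\sigma^\top\nabla\psi|^2$, the left side of (8) equals
$$
L\big(|v|_n^2\big)+2h\cdot[v,z]_n-S^2+2\sum_{|\alpha|\le n}R_\alpha D^\alpha v .
$$
Expand $R_\alpha$ by Leibniz's rule. The terms coming from $b$ and $h$ are multiples of $D^\beta b\cdot\nabla D^{\alpha-\beta}v$ and $D^\beta h\cdot D^{\alpha-\beta}z$ with $\beta\ne0$. They are bounded by $C(|v|_n+|z|_n)$. The terms coming from $a=\sigma\sigma^\top$ are multiples of
$$
\sum_{i,j,\nu}D^\beta\sigma^{i\nu}\,D^{\beta'}\sigma^{j\nu}\,D_{ij}D^{\alpha-\beta-\beta'}v,\qquad\beta+\beta'\ne0 .
$$
If $\beta$ and $\beta'$ are both nonzero, at most $n$ derivatives fall on $v$, and the term is bounded by $C|v|_n$. Otherwise, by symmetry, we may take $\beta'=0$. The term is then
$$
\sum_{i,\nu}D^\beta\sigma^{i\nu}\,\big(\sigma^\top\nabla D_iD^{\alpha-\beta}v\big)^\nu ,
$$
which is bounded by $CS$ because $|\alpha-\beta|+1\le n$.

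Thus $|R_\alpha|\le C(|v|_n+|z|_n+S)$. Young's inequality gives
$$
2\sum_{|\alpha|\le n}R_\alpha D^\alpha v\le S^2+\tfrac12|z|_n^2+C_0|v|_n^2 ,
$$
which proves (8). ∎

**Proposition 4.** *Let the data be regular and satisfy $(\mathrm H_n)$ with constants $K,M,\Lambda$. Let $(f,g)$ be a solution of class $2n$ with $\ell=0$, such that $\|f_t\|_{2n,0}$ is essentially bounded in $(\omega,t)$. Then (5) holds, with $C_1$ and $C_2$ depending only on the quantities listed in Theorem B.*

*Proof.* Since $n<2n-2-d/2$, Lemma 1 applies to all $|\alpha|\le n$. By (S), $|f|_{n+2}$ is bounded, and $\mathbb E\int_0^T|g_t|_n^2(x)\,dt<\infty$ for each $x$. Put
$$
w=e^{C_0t}|f|_n^2,\qquad\zeta=2e^{C_0t}[f,g]_n .
$$
Itô's formula and Lemma 3 give $dw=-F\,dt+\zeta\cdot dY$, where
$$
F=e^{C_0t}\big(2[f,Lf+h\cdot g]_n-|g|_n^2-C_0|f|_n^2\big)\le Lw+h\cdot\zeta-\tfrac12e^{C_0t}|g|_n^2 . \tag{9}
$$
Lemma 2, applied to $w-e^{C_0T}M^2$, yields
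$$
0\le w\le e^{C_0T}M^2. \tag{10}
$$
This is the bound on $f$.

For $g$, insert $h\cdot\zeta\le4|h|^2w+\frac14e^{C_0t}|g|_n^2$ into (9). The process $\zeta(x)$ is square integrable and $w_0\ge0$, so at each $x$
$$
\tfrac14\,\mathbb E\int_0^T|g|_n^2\,dt\le\mathbb E\,w_T+\mathbb E\int_0^T\big(Lw+4|h|^2w\big)\,dt .
$$
Integrate against $\rho=\langle x\rangle^{-2\ell}$ and move $L$ onto $\rho$. There are no boundary terms, because the coefficients have compact support. Since $|\rho|_2\le C\rho$, (6) gives
$$
|L^*\rho|+4|h|^2\rho\le C\kappa\langle x\rangle^{2-2\ell}.
$$
Together with (10), this shows
$$
\mathbb E\int_0^T\|g_t\|_{n,\ell}^2\,dt\le C(1+\Lambda)\,e^{C_0T}M^2\int\langle x\rangle^{2-2\ell}dx .
$$
The last integral is finite when $\ell>d/2+1$. ∎

## 5. Existence

We pass to the limit twice, using the same lemma. Given $n$, $\ell$ and a constant $B$, let $\mathcal H$ be the Hilbert space of predictable pairs $(f,g)$ in $L^2(\Omega\times[0,T];H^n_\ell)$. Let $\mathcal K\subset\mathcal H$ be the closed, bounded, convex set defined by
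$$
\|f_t\|_{n,\ell}\le B\ \text{ a.e.},\qquad\mathbb E\int_0^T\|g_t\|_{n,\ell}^2\,dt\le B .
$$

**Lemma 5.** *Assume $(\mathrm H_n)$. Let $(f^j,g^j)\in\mathcal K$ satisfy (3) with $\theta=T$ and with $\gamma^j,h^j,L^{j*}$ in place of $\gamma,h,L^*$. Suppose that for every $\varphi\in C_c^\infty$:*

- *the functions $\gamma^j\varphi$, $h^j\varphi$, $L^{j*}\varphi$ are supported in a fixed ball;*
- *for each $(\omega,t)$, they converge uniformly in $x$ to $\gamma\varphi$, $h\varphi$, $L^*\varphi$;*
- *$|\gamma^j\varphi|\le C_\varphi$ and $|h^j\varphi|^2+|L^{j*}\varphi|\le C_\varphi\kappa$.*

*Then the arithmetic means of a subsequence converge in $\mathcal H$ to a solution $(f,g)\in\mathcal K$ of class $n$.*

*Proof.* By (BS), the means of a subsequence converge to some $(f,g)\in\mathcal K$. Fix $\varphi$. Let $\mathcal R:\mathcal K\to L^1(\Omega\times[0,T])$ send a pair to the left side minus the right side of (3), computed with the limiting data.

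The map $\mathcal R$ is affine. It is also continuous. For the $L^*$ term, use dominated convergence with majorant $CB\kappa$. For the $h$ term use Cauchy–Schwarz, and for the stochastic integral use Itô's isometry.

By the equation for $(f^j,g^j)$,
$$
\mathcal R(f^j,g^j)=\langle\gamma^j-\gamma,\varphi\rangle+\int_t^T\big(\langle f^j,(L^{j*}-L^*)\varphi\rangle+\langle(h^j-h)\cdot g^j,\varphi\rangle\big)\,ds .
$$
This tends to zero in $L^1$, by Cauchy–Schwarz and dominated convergence. Hence $\mathcal R(f,g)=0$. ∎

**Proof of existence in Theorem B.** Let $J_j$ be convolution with a smooth, even probability density supported in $B_{1/j}$. It is a self-adjoint contraction on each unweighted space $H^N_0$.

*Step 1: regular data.* This case is known [3, 6], and we include a proof by Friedrichs' method. Put $N=2n$ and $\|\cdot\|=\|\cdot\|_{N,0}$. In this step, $C$ may depend on the regular data but not on $j$.

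For each $j$, the operator $L^j=J_jLJ_j$ is bounded on $H^N_0$, uniformly in $(\omega,t)$. So is multiplication by $h$. By (E), there is an $H_0^N$-valued solution of
$$
df^j=-(L^jf^j+h\cdot g^j)\,dt+g^j\cdot dY,\qquad f_T^j=\gamma .
$$
Apply Lemma 3 at order $N$ with $v=J_jf^j$ and $z=0$, and integrate in $x$:
$$
2\int[f^j,L^jf^j]_N\,dx=2\int[v,Lv]_N\,dx\le\int(L^*1+C)\,|v|_N^2\,dx\le C\|f^j\|^2 .
$$
Also $2\int[f^j,h\cdot g^j]_N\,dx\le C\|f^j\|^2+\frac12\|g^j\|^2$. Itô's formula for $e^{Ct}\|f_t^j\|^2$, with $C$ large, therefore gives
$$
\|f^j_t\|^2+\tfrac12\,\mathbb E\Big[\int_t^T\|g_s^j\|^2ds\,\Big|\,\mathcal F_t\Big]\le e^{CT}\operatorname*{ess\,sup}_\omega\|\gamma\|^2 .
$$
The stochastic integral in this computation is a martingale, by the moment bounds in (E) and the Burkholder–Davis–Gundy inequality.

The functions $L^{j*}\varphi=J_jL^*J_j\varphi$ are uniformly bounded, are supported in a fixed ball, and converge uniformly to $L^*\varphi$. Apply Lemma 5 with $(N,0,1)$ in place of $(n,\ell,\kappa)$. It yields a solution of the kind required in Proposition 4.

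*Step 2: general data.* Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For $c=b,\sigma,h$, put
$$
c_t^j(x)=\mathbf 1_{\{\kappa_t\le j^2\}}\,\chi(x/j)\,J_jc_t(x),\qquad\gamma^j(x)=\chi(x/j)\,J_j\gamma(x).
$$
When $\kappa_t\le j^2$ and $|x|\le2j+1$, we have $|c_t(x)|\le4Kj$. So these data are regular.

They also satisfy $(\mathrm H_n)$ with the same $\kappa$ and $\Lambda$, and with constants $CK$ and $CM$, where $C$ depends only on $n$ and the dimensions. Indeed, $|c^j|\le2K(\sqrt\kappa+|x|)$ and $|\gamma^j|_n\le CM$. For $1\le|\alpha|\le n$, the only term of $D^\alpha c^j$ containing no derivative of $c$ is
$$
\mathbf 1_{\{\kappa_t\le j^2\}}\,j^{-|\alpha|}(D^\alpha\chi)(x/j)\,J_jc_t(x),
$$
and it is bounded by $Cj^{-1}\cdot4Kj=4CK$.

Step 1 gives solutions $(f^j,g^j)$ for these data. By Proposition 4, they satisfy (5) uniformly in $j$. For a fixed $\ell>d/2+1$, they therefore lie in one set $\mathcal K$.

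For each $(\omega,t)$, we have $c^j\to c$ and $\gamma^j\to\gamma$ in $C^2$ on compact sets. Moreover, (6) holds uniformly in $j$. So Lemma 5 applies, with $L^j$ now the operator built from $b^j$ and $\sigma^j$, and gives a solution of class $n$. The bounds (5) are preserved by averaging and, by Fatou's lemma, by almost everywhere limits. Lemma 1 supplies the continuous version. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

In the setting of Section 1.1, define
$$
c_t(x)=\mathbf 1_{\{t\le\theta\}}\,c(x,u_t)\quad(c=b,\sigma,h),\qquad
\kappa_t=\big(1+\mathbf 1_{\{t\le\theta\}}|u_t|\big)^2 .
$$
A function with bounded partial derivatives is Lipschitz, and those derivatives are its weak derivatives. Hence $(\mathrm H_{n_*+1})$ holds with $\Lambda=2(T+k)$.

*Existence.* Let $(f,g)$ be the solution from Theorem B. The coefficients vanish after $\theta$, so Lemma 1 gives
$$
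\int_\theta^Tg_s(x)\cdot dY_s=\gamma(x)-f_\theta(x).
$$
The right side is $\mathcal F_\theta$-measurable, and the left side has conditional mean zero given $\mathcal F_\theta$. So both vanish. By Itô's isometry $g=0$ after $\theta$, and hence $f=\gamma$ on $[\theta,T]$. Thus (3) holds as stated, for every $t$.

The field $f$ is adapted and jointly continuous. The representative of $g$ that is continuous in $x$ is $\mathcal P\otimes\mathcal B$-measurable. By (5), $f$ is bounded and (2) holds for every $\ell>d/2+1$, even with $n_*+1$ derivatives. By (S), (4) then holds for every $\lambda>d/2+1$. These ranges include $\ell=d/2+2$ and all $\lambda\ge d/2+2$.

*Uniqueness.* Extend any weighted Sobolev solution by $(\gamma,0)$ after $\theta$, and increase $\ell$ if necessary so that $\ell>d/2$. The result is a bounded solution of class $n_*$ on $[0,T]$. By Theorem B it coincides with $(f,g)$. ∎
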